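\documentclass{tac}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{allcolors=[rgb]{0.1,0.1,0.4}}

\title{Effective descent for enriched categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\copyrightyear{2026}

\mathchardef\mhyphen="2D
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\ecat}[1]{\mathbb{#1}}
\newcommand{\enCat}[1]{{#1}\mhyphen\mathbf{Cat}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Des}{\mathbf{Des}}
\newcommand{\Part}{\mathbf{Part}}
\newcommand{\mm}{\mathfrak{m}}

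\begin{document}
\maketitle
\begin{abstract}
We characterize the effective descent morphisms between categories enriched in a bicategory $\mathscr{B}$, assuming only that the hom-categories of $\mathscr{B}$ have pullbacks, and initial objects preserved by composition. This covers every closed monoidal category with pullbacks and an initial object. For a $\mathscr{B}$-functor into $\mathbb{X}$, the criterion consists of four conditions, on the chains of length $0$, $1$, $2$ and $3$ in the slice bicategory $\mathscr{B}/\mathbb{X}$ of Fujii and Lack. We also characterize the descent and almost descent morphisms, and we allow families in place of single morphisms. We then solve the conditions explicitly for strict $n$-categories ($n\leq\omega$), and for linear and differential graded categories over any commutative ring. In particular, the sufficient conditions previously known for cartesian bases turn out not to be necessary, already for 2-categories.
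\end{abstract}

\section{Introduction}
A morphism $F\colon Y\to X$ in a category $\KK$ with pullbacks is an \emph{effective descent morphism} if the pullback functor $F^*\colon \KK/X\to\KK/Y$ is monadic, so that an object over $X$ amounts to an object over $Y$ with gluing data. In an exact category these are the regular epimorphisms. In $\Cat$ they are the functors which are surjective on composable triples of morphisms \cite{LeCreurer,JST}. The number three has a simple source: a category over $X$ has morphisms lying over the morphisms of $X$, a composition lying over the composable pairs, and an associative law lying over the composable triples.

In this paper we solve the corresponding problem for enriched categories. It has been studied for two kinds of base. The first kind is ordered: Janelidze and Sobral \cite{JS} treated preorders, and Clementino and Hofmann \cite{CH04,CH17} treated categories enriched in suitable quantales, including metric spaces. The second kind is cartesian. Le Creurer \cite{LeCreurer} proved that an internal functor is an effective descent morphism if it is an effective descent morphism on arrows, a descent morphism on composable pairs and an almost descent morphism on composable triples, and he gave a converse under further assumptions. Lucatelli Nunes \cite{LN} transferred the sufficient conditions to $\enCat{\VV}$ for certain extensive cartesian $\VV$, and Prezado \cite{Prezado} to every cartesian $\VV$ with finite limits; see also \cite{Prezado-thesis}. This transfer embeds enriched categories into internal ones. It therefore needs the tensor product to be cartesian, and it does not show that the conditions are necessary. We know of no earlier criterion for a base such as $\Ab$.

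Descent is a question about slices, and Fujii and Lack \cite{FL} have shown that a slice of a category of enriched categories is again one, if bicategories are allowed as bases. For a category $\XX$ enriched in a bicategory $\BB$, they construct a bicategory $\BB/\XX$ and an isomorphism
\begin{equation}\label{eqn:slice}
\enCat{\BB}/\XX\cong\enCat{(\BB/\XX)}.
\end{equation}
The objects of $\BB/\XX$ are those of $\XX$. A 1-cell from $x$ to $x'$ is a 1-cell $a$ of $\BB$ equipped with a 2-cell $a\to\XX(x,x')$, and these are composed using the composition of $\XX$. Our criterion is stated in this bicategory, even when $\BB$ has only one object.

Let $F\colon\YY\to\XX$ be a $\BB$-functor. A \emph{chain} is a sequence of composable 1-cells in $\BB/\XX$, that is, of 2-cells
\[
a_1\to\XX(x_0,x_1),\quad\dots,\quad a_n\to\XX(x_{n-1},x_n).
\]
Call it \emph{liftable} if there are objects $y_k$ with $Fy_k=x_k$ such that the $k$-th 2-cell factors through $\YY(y_{k-1},y_k)$ for every $k$. We write $a\otimes b$ for the composite of 1-cells. Suppose that the hom-categories of $\BB$ have pullbacks, and initial objects preserved by composition. Our main theorem (Theorem~\ref{thm:main}) says that $F$ is an effective descent morphism \emph{if and only if}
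\begin{itemize}
    \item $F$ is surjective on objects;
    \item for all $x,x'$, the 2-cells $\YY(y,y')\to\XX(x,x')$ with $Fy=x$ and $Fy'=x'$ form an effective descent family;
    \item for every chain $(a,b)$, the composite $a\otimes b$ is the balanced colimit of the composites $a'\otimes b'$ of the liftable chains mapping to $(a,b)$; and
    \item for every chain $(a,b,c)$, the 2-cells $a'\otimes b'\otimes c'\to a\otimes b\otimes c$ coming from liftable chains are jointly epimorphic.
\end{itemize}
The word ``balanced'' refers to a relation like the one in a tensor product of modules (Definition~\ref{def:cocone}). It can be dropped for ordered, cartesian and complete symmetric closed bases, but not in general (Example~\ref{ex:balanced}). The initial objects are used only to prove necessity, so the theorem contains the known sufficient conditions for cartesian bases.

It also shows that those conditions ask too much. We find that a 2-functor is an effective descent morphism in $\enCat{2}$ just when it is surjective on each of the following: vertically composable triples of 2-cells; horizontally composable pairs of 2-cells; vertically composable pairs of 2-cells with a 1-cell attached on either side; and horizontally composable triples consisting of one 2-cell and two 1-cells. The earlier conditions also require the four 2-cells of the middle four interchange law to lift, and this is not necessary (Example~\ref{ex:interchange}). Theorem~\ref{thm:ncat} gives the exact list for strict $n$-categories, for every $n\leq\omega$.

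For linear categories over a commutative ring $R$ the answer involves the Zariski topology. By Theorem~\ref{thm:linear}, an $R$-linear functor is an effective descent morphism just when it is surjective on objects and the following lift locally on $\operatorname{Spec}R$: triples of parallel morphisms, parallel pairs with a further morphism attached on either side, and composable triples. The same holds for dg categories.

In Section~\ref{sec:partial} we use (\ref{eqn:slice}) to identify descent data with \emph{partial categories}, whose composition is defined only over liftable pairs and is associative only over liftable triples. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:ncat} deals with cartesian bases and $n$-categories, and Section~\ref{sec:linear} with linear and dg categories.

\section{Descent data as partial categories}\label{sec:partial}
We use two Grothendieck universes, of small and of large sets. Enriched categories are small, bases of enrichment may be large, and presheaves take values in large sets. Throughout, $\enCat{\BB}$ denotes the ordinary category of $\BB$-categories and $\BB$-functors.

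Even a single enriched functor gives rise to families of maps between homs, so we work with sieves from the start. Let $\KK$ be a category with finite limits. A \emph{sieve in $\KK$} is a full subcategory $\JJ$ containing every object which admits a morphism to an object of $\JJ$. A sieve \emph{on} an object $X$ of a category with pullbacks is then a sieve in the slice over $X$. A \emph{descent datum} for $\JJ$ is a functor $Z\colon\JJ\to\KK$ with a natural transformation $(Z_U\to U)_{U\in\JJ}$ whose naturality squares are pullbacks. Descent data form a category $\Des(\JJ)$, and there is a comparison functor
\[
\KK\to\Des(\JJ),\qquad C\mapsto(U\times C\to U)_{U\in\JJ}.
\]
We call $\JJ$ an \emph{almost descent}, \emph{descent} or \emph{effective descent} sieve if this functor is respectively faithful, fully faithful or an equivalence. If $\JJ$ is the sieve on $X$ generated by a family $(Y_i\to X)$, then $\Des(\JJ)$ is equivalent to the usual category of objects over the $Y_i$ with a cocycle of isomorphisms over the $Y_i\times_XY_j$ \cite{Giraud}. For a single morphism $F$, it is equivalent to the category of algebras for the monad induced by $F^*$ \cite{BR}. Thus our terms have their usual meaning for morphisms and families; see \cite{JST}.

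Call a presheaf $A$ on $\JJ$ \emph{locally representable} if its restriction to $\JJ/U=\KK/U$ is representable for every $U\in\JJ$. A descent datum determines such a presheaf, whose value at $U$ is the set of sections of $Z_U\to U$, and it is recovered from the representing objects. So $\Des(\JJ)$ is equivalent to the category of locally representable presheaves, and the comparison functor sends $C$ to the restriction of $\KK(-,C)$. In particular, $\JJ$ is an almost descent sieve just when, for every $C$, the morphisms to $C$ from objects of $\JJ$ are jointly epimorphic. It is a descent sieve just when they always form a colimit cocone.

The following is known; see \cite{ST} for the case of a single morphism.

\begin{lemma}\label{lem:stable}
If $\JJ$ is an effective descent sieve in $\KK$ and $T\in\KK$, then $\JJ/T$ is an effective descent sieve in $\KK/T$.
\end{lemma}
\begin{proof}
Presheaves $A$ on $\JJ/T$ correspond to presheaves $A'$ on $\JJ$ with a map to $\KK(-,T)$. If $A$ is locally representable, then the object representing it over $U\times T\to T$ represents $A'$ over $U$. Conversely, an object representing $A'$ over $U$ has a map to $U\times T$, and its pullback along $(1,f)$ represents $A$ over $f\colon U\to T$. Hence the comparison functor for $\JJ/T$ is obtained by slicing that for $\JJ$.
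\end{proof}

We write composition of 1-cells in a bicategory $\WW$ in diagrammatic order, as $a\otimes b\colon x\to x''$ for $a\colon x\to x'$ and $b\colon x'\to x''$, and we suppress the associativity and unit constraints. Vertical composition is written $\circ$. As in \cite{BCSW}, each object $c$ of a $\WW$-category $\ecat{C}$ has an extent $|c|\in\WW$, and there are 1-cells $\ecat{C}(c,c')\colon|c|\to|c'|$ and 2-cells
\[
j_c\colon 1_{|c|}\to\ecat{C}(c,c),\qquad M\colon\ecat{C}(c,c')\otimes\ecat{C}(c',c'')\to\ecat{C}(c,c'')
\]
satisfying the unit and associative laws. A $\WW$-functor preserves extents.

For the rest of this section and the next, \emph{$\WW$ is a bicategory with a small set of objects and finitely complete hom-categories, and $\JJ$ is a sieve in $\enCat{\WW}$}. Finite limits in $\enCat{\WW}$ are formed on the objects of each extent and on the homs. The example to keep in mind is $\WW=\BB/\XX$, where the hom-categories of $\BB$ have pullbacks. Its hom-categories are the slices $\BB(|x|,|x'|)/\XX(x,x')$, and by (\ref{eqn:slice}) a sieve in $\enCat{\WW}$ is the same as a sieve on $\XX$ in $\enCat{\BB}$.

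A \emph{chain} $\mathbf{a}$ of length $n\geq0$ consists of objects $x_0,\dots,x_n$ of $\WW$ and 1-cells $a_k\colon x_{k-1}\to x_k$. A morphism $\mathbf{a}'\to\mathbf{a}$ between chains with the same objects is a family of 2-cells $a'_k\to a_k$. A \emph{realization} of $\mathbf{a}$ in a $\WW$-category $\UU$ consists of objects $u_k$ of extent $x_k$ and 2-cells $a_k\to\UU(u_{k-1},u_k)$. A chain is \emph{liftable} if it has a realization in some $\UU\in\JJ$. For the sieve generated by a $\BB$-functor, this is the notion used in the introduction.

A realization can be restricted along a morphism of chains. One can also delete its first or last term, compose two adjacent terms, or insert an identity. These operations commute with $\WW$-functors, and they show that the liftable chains are closed under the corresponding operations on chains. In particular, the liftable 1-cells from $x$ to $x'$ form a sieve $\JJ(x,x')$ in $\WW(x,x')$.

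If $A$ is a presheaf on $\JJ(x,x')$, we write $f\colon a\to A$ for an element of $A(a)$, and $f\circ\alpha$ for its restriction along $\alpha\colon a'\to a$. Given presheaves $A$, $A'$ and $A''$ on $\JJ(x,x')$, $\JJ(x',x'')$ and $\JJ(x,x'')$, a \emph{pairing} $(A,A')\to A''$ assigns to each liftable chain $(a,b)$ and all $f\colon a\to A$ and $g\colon b\to A'$ an element $f*g\colon a\otimes b\to A''$, in such a way that
\[
(f\circ\alpha)*(g\circ\beta)=(f*g)\circ(\alpha\otimes\beta).
\]

\begin{definition}
A \emph{partial category} $A$ for $\JJ$ consists of
\begin{itemize}
    \item a small set of objects $s$, each with an extent $|s|\in\WW$ which is liftable as a chain of length $0$;
    \item locally representable presheaves $A_{ss'}$ on $\JJ(|s|,|s'|)$; and
    \item elements $j_s\colon 1_{|s|}\to A_{ss}$ and pairings $(A_{ss'},A_{s's''})\to A_{ss''}$,
\end{itemize}
such that $j*f=f=f*j$, and such that $(f*g)*h=f*(g*h)$ whenever the domains of $f,g,h$ form a liftable chain. A morphism of partial categories is an extent-preserving function on objects together with maps of presheaves preserving $j$ and $*$. We write $\Part(\JJ)$ for the resulting category.
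\end{definition}

A $\WW$-category $\ecat{C}$ determines a partial category $\ecat{C}^\flat$. Its objects are those of $\ecat{C}$ with liftable extent, its presheaves are represented by the $\ecat{C}(c,c')$, and $f*g=M\circ(f\otimes g)$.

\begin{proposition}\label{prop:partial}
There is an equivalence $\Part(\JJ)\simeq\Des(\JJ)$ under which $(-)^\flat$ corresponds to the comparison functor.
\end{proposition}
\begin{proof}
Let $A$ be a partial category and $\UU\in\JJ$. We define a $\WW$-category $Z_\UU$ whose objects are the pairs $(u,s)$ with $|u|=|s|$. Since $\UU(u,u')$ is liftable and $A_{ss'}$ is locally representable, there is a 1-cell $Z_\UU((u,s),(u',s'))$ such that the 2-cells into it from any $a$ correspond naturally to pairs
\begin{equation}\label{eqn:pairs}
\varphi\colon a\to\UU(u,u'),\qquad f\colon a\to A_{ss'}.
\end{equation}
Every chain of homs of $Z_\UU$ is liftable, because it maps to a chain of homs of $\UU$. By the Yoneda lemma there is therefore a unique composition for which $(\varphi,f)$ and $(\psi,g)$ compose to $(M\circ(\varphi\otimes\psi),f*g)$. The identities are the pairs $(j_u,j_s)$, and the axioms hold because they hold in each component. It is clear from (\ref{eqn:pairs}) that the projections $Z_\UU\to\UU$ form a descent datum. This construction is functorial in $A$, and for $A=\ecat{C}^\flat$ it gives $\UU\times\ecat{C}$.

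Conversely, let $Z$ be a descent datum and $\mathbf{a}$ a liftable chain. The realizations of $\mathbf{a}$ in objects of $\JJ$ form a non-empty category, whose morphisms are the $\WW$-functors carrying one realization to another. This category has binary products, formed as in $\enCat{\WW}$. For a realization $\lambda$ in $\UU$, let $Z(\lambda)$ be the set of realizations in $Z_\UU$ lying over $\lambda$. Every morphism $H\colon\lambda\to\mu$ induces a bijection $Z(H)\colon Z(\lambda)\to Z(\mu)$, since the naturality squares of $Z$ are pullbacks. For arbitrary $\lambda$ and $\mu$, the projections thus give a bijection
\[
Z(\lambda)\cong Z(\lambda\times\mu)\cong Z(\mu).
\]
These bijections are closed under composition, as one sees using $\lambda\times\mu\times\nu$. They agree with each $Z(H)$, as one sees using $(1,H)\colon\lambda\to\lambda\times\mu$. We may therefore identify all the $Z(\lambda)$ with a single set $E(\mathbf{a})$. The operations on realizations listed above commute with $\WW$-functors, so they induce operations on the sets $E(\mathbf{a})$.

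Take $E(x)$ as the set of objects of extent $x$, and let $A_{ss'}(a)$ be the set of elements of $E(a)$ with endpoints $s$ and $s'$. If $z,z'\in Z_\UU$ lie over $u,u'$ and correspond to $s,s'$, then $Z_\UU(z,z')$ represents $A_{ss'}$ over $\UU(u,u')$. Every liftable 1-cell maps to some such $\UU(u,u')$, so by pulling back we see that $A_{ss'}$ is locally representable. For a liftable chain $\mathbf{a}$ of positive length, an element of $E(\mathbf{a})$ is a sequence of elements of the $E(a_k)$ with matching endpoints. Hence the operations $E(a,b)\to E(a\otimes b)$ and $E(x)\to E(1_x)$ provide pairings and identities. Each instance of an axiom concerns a single liftable chain, and holds because it holds in $Z_\UU$ for any $\UU\in\JJ$ in which that chain is realized. So $A$ is a partial category, and it depends functorially on $Z$.

By construction, the objects, homs and composition of $Z_\UU$ are described in terms of this $A$ exactly as in the first paragraph. On the other hand, if $Z$ is constructed from a partial category $A$, then $Z(\lambda)$ is the set of sequences of objects $s_k$ and elements $a_k\to A_{s_{k-1}s_k}$, and the identifications above are identities; so we recover $A$.
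\end{proof}

\begin{remark}
Pairings can be defined with any number of inputs, using liftable chains of that length. They are the multicells of a virtual double category, and partial categories are the categories enriched in it, in the sense of \cite{Leinster}; see also \cite{FL25}. Proposition~\ref{prop:partial} is thus a closure property in the spirit of (\ref{eqn:slice}): descent data for enriched categories are themselves enriched categories. We shall not need this point of view.
\end{remark}

\section{The descent theorem}\label{sec:main}
It remains to decide when partial categories are the same as total ones. For a chain $\mathbf{a}$ we write $\bigotimes\mathbf{a}$ for $a_1\otimes\dots\otimes a_n$, and likewise for morphisms of chains.

\begin{definition}\label{def:cocone}
A \emph{cocone} on a chain $\mathbf{a}$, with vertex $d\colon x_0\to x_n$, assigns to each morphism $\mathbf{f}\colon\mathbf{a}'\to\mathbf{a}$ with liftable domain a 2-cell $\gamma(\mathbf{f})\colon\bigotimes\mathbf{a}'\to d$, in such a way that $\gamma(\mathbf{f}\circ\mathbf{g})=\gamma(\mathbf{f})\circ\bigotimes\mathbf{g}$. The cocone \emph{induced} by a 2-cell $m\colon\bigotimes\mathbf{a}\to d$ is given by $\gamma(\mathbf{f})=m\circ\bigotimes\mathbf{f}$.

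A cocone on a chain $(a,b)$ of length $2$ is \emph{balanced} if
\[
\gamma(f\otimes t,g)=\gamma(f,t\otimes g)\colon a'\otimes e\otimes b'\to d
\]
for every morphism $(f,t,g)\colon(a',e,b')\to(a,1_{x_1},b)$ with liftable domain.
\end{definition}

Induced cocones are balanced. An arbitrary cocone need not be, because $(a',e,b')$ can be liftable when $(a',b')$ is not. We consider the following conditions on $\JJ$.
\begin{itemize}
    \item[(O)] Every object of $\WW$ is liftable.
    \item[(E$_n$)] For every chain $\mathbf{a}$ of length $n$, two 2-cells $\bigotimes\mathbf{a}\to d$ which induce the same cocone are equal.
    \item[(C$_1$)] Every cocone on a chain of length $1$ is induced by a unique 2-cell.
    \item[(C$_2$)] Every balanced cocone on a chain of length $2$ is induced by a unique 2-cell.
    \item[(D)] Every $\JJ(x,x')$ is an effective descent sieve in $\WW(x,x')$.
\end{itemize}
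Condition (E$_1$) says that the $\JJ(x,x')$ are almost descent sieves, and (C$_1$) that they are descent sieves. Thus (D) implies (C$_1$), and (C$_n$) implies (E$_n$).

We say that a bicategory \emph{has zeros} if each hom-category has an initial object $0$, and $a\otimes0$ and $0\otimes b$ are always initial. If $\BB$ has zeros then so does $\BB/\XX$.

\begin{theorem}\label{thm:main}
Let $\BB$ be a bicategory with zeros whose hom-categories have pullbacks, $\XX$ a $\BB$-category, and $\JJ$ a sieve on $\XX$ in $\enCat{\BB}$. Then, with $\WW=\BB/\XX$:
\begin{enumerate}[label=\emph{(\alph*)}]
    \item $\JJ$ is an almost descent sieve if and only if \emph{(O)} and \emph{(E$_1$)} hold;
    \item $\JJ$ is a descent sieve if and only if \emph{(O)}, \emph{(C$_1$)} and \emph{(E$_2$)} hold;
    \item $\JJ$ is an effective descent sieve if and only if \emph{(O)}, \emph{(D)}, \emph{(C$_2$)} and \emph{(E$_3$)} hold.
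\end{enumerate}
The ``if'' parts hold without the assumption that $\BB$ has zeros.
\end{theorem}

We first record a consequence of the unit laws. In a partial category $A$, let $f\colon a\to A_{ss'}$ and $g\colon b\to A_{s's''}$ be elements and let $t\colon e\to1_{|s'|}$ be a 2-cell. The chains $(a,1)$ and $(1,b)$ are liftable, so
\begin{equation}\label{eqn:unit}
f*(j\circ t)=f\circ(a\otimes t)\qquad\text{and}\qquad(j\circ t)*g=g\circ(t\otimes b)
\end{equation}
whenever the left-hand sides are defined. Associativity for $f$, $j\circ t$ and $g$ then gives
\begin{equation}\label{eqn:balanced}
\bigl(f\circ(a\otimes t)\bigr)*g=f*\bigl(g\circ(t\otimes b)\bigr)\qquad\text{whenever $(a,e,b)$ is liftable.}
\end{equation}
A pairing between representable presheaves is the same thing as a cocone, and it satisfies (\ref{eqn:balanced}) just when the cocone is balanced.

To prove necessity we need test objects. Suppose that $\WW$ has zeros, and that we are given objects $x_0,\dots,x_n$, 1-cells $t_{kl}\colon x_k\to x_l$ for $k<l$, and associative 2-cells $t_{kl}\otimes t_{lm}\to t_{km}$ for $k<l<m$. Putting $t_{kk}=1$, and $t_{kl}=0$ for $k>l$, we obtain a $\WW$-category with objects $0,\dots,n$, which we call \emph{triangular}. In particular a chain gives the $\WW$-category $[a_1,\dots,a_n]$ with $t_{kl}=a_{k+1}\otimes\dots\otimes a_l$, and the $\WW$-functors out of it are the realizations of the chain. Such categories are familiar from the theory of higher categories \cite{Berger} and from work on exponentiability \cite{CHS,SY}.

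We need the same construction for partial categories. Here there is something to prove, since the initial objects need not be strict: over $\Ab$, every object has a map to $0$.

\begin{lemma}\label{lem:triangular}
Suppose that $\WW$ has zeros, and let $x_0,\dots,x_n$ be liftable objects. Suppose given locally representable presheaves $A_{kl}$ on $\JJ(x_k,x_l)$ for $k<l$, and pairings $(A_{kl},A_{lm})\to A_{km}$ for $k<l<m$ which satisfy \emph{(\ref{eqn:balanced})} and are associative on liftable triples. Let $A_{kk}$ be represented by $1_{x_k}$, with $j_k$ the identity 2-cell, and let $A_{kl}$ be represented by $0$ for $k>l$. Then these data extend uniquely to a partial category.
\end{lemma}
\begin{proof}
A locally representable presheaf has exactly one element at a liftable initial object, since any morphism into an initial object has exactly one section. Given a liftable $a$ and a 2-cell $z$ from $a$ to an initial object (which is then liftable too), write $o(z)$ for the restriction of this element along $z$. Any pairing between locally representable presheaves satisfies
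\begin{equation}\label{eqn:null}
o(z)*g=o(z\otimes b)\qquad\text{and}\qquad f*o(z')=o(a\otimes z'),
\end{equation}
where $(a,b)$ is liftable, $f$ and $z$ have domain $a$, and $g$ and $z'$ have domain $b$. Indeed, $(0,b)$ maps to $(a,b)$ and so is liftable. The pairing has only one possible value there, because $0\otimes b$ is initial, and the first equation follows by restricting along $(z,1_b)$. The second is dual.

We now define $f*g$ for $f\colon a\to A_{kl}$ and $g\colon b\to A_{lm}$ in the remaining cases. If $k>l$, then $f$ is a 2-cell $a\to0$ and $f=o(f)$, so (\ref{eqn:null}) forces $f*g=o(f\otimes b)$. If $l>m$ it forces $f*g=o(a\otimes g)$. When both apply, both equal $o(f\otimes g)$. If $k=l\leq m$, then $f$ is a 2-cell $a\to1$ and (\ref{eqn:unit}) forces $f*g=g\circ(f\otimes b)$. If $k\leq l=m$ it forces $f*g=f\circ(a\otimes g)$. When both apply, both equal $f\otimes g$. These formulas define pairings and satisfy the unit laws.

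For associativity, take $f\colon a\to A_{kl}$, $g\colon b\to A_{lm}$ and $h\colon c\to A_{mp}$ with $(a,b,c)$ liftable. If the sequence $k,l,m,p$ is not weakly increasing, then one of $f,g,h$ has the form $o(z)$. By (\ref{eqn:null}), both bracketings are then $o$ of the same whiskering of $z$. Suppose then that $k\leq l\leq m\leq p$. If $k=l$, restriction along the morphism $(f\otimes b,1_c)\colon(a\otimes b,c)\to(b,c)$ of liftable chains gives
\[
(f*g)*h=(g*h)\circ(f\otimes b\otimes c)=f*(g*h).
\]
The case $m=p$ is dual. The case $k<l=m<p$ is (\ref{eqn:balanced}), and the case $k<l<m<p$ holds by assumption.
\end{proof}

By uniqueness, if $\ecat{T}$ is a triangular $\WW$-category with liftable extents, then $\ecat{T}^\flat$ is the partial category which the lemma produces from its homs and compositions.

\begin{proof}
We prove Theorem~\ref{thm:main}. By (\ref{eqn:slice}) and Proposition~\ref{prop:partial}, we must decide when $(-)^\flat\colon\enCat{\WW}\to\Part(\JJ)$ is faithful, fully faithful, or an equivalence.

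[(a), if] Suppose that $G^\flat=H^\flat$. Then $G$ and $H$ agree on objects by (O), and on homs by (E$_1$).

[(b), if] By (O) and (C$_1$), a morphism $\ecat{C}^\flat\to\ecat{D}^\flat$ is given by a function $G$ on objects and 2-cells $\ecat{C}(c,c')\to\ecat{D}(Gc,Gc')$. These preserve identities. The two 2-cells $\ecat{C}(c,c')\otimes\ecat{C}(c',c'')\to\ecat{D}(Gc,Gc'')$ which must agree for $G$ to preserve composition induce the same cocone, and so they do agree by (E$_2$). Thus $(-)^\flat$ is full, and it is faithful by (a).

[(c), if] By (b), $(-)^\flat$ is fully faithful. Let $A$ be a partial category. By (D), each $A_{ss'}$ is represented by a 1-cell $\ecat{C}(s,s')$, and the $j_s$ become 2-cells $1\to\ecat{C}(s,s)$. The pairings become cocones, which are balanced by (\ref{eqn:balanced}). By (C$_2$) they are induced by 2-cells $M\colon\ecat{C}(s,s')\otimes\ecat{C}(s',s'')\to\ecat{C}(s,s'')$. The two sides of the associative law for $M$ induce the cocones $(f*g)*h$ and $f*(g*h)$, so they are equal by (E$_3$). The unit laws follow in the same way from (E$_1$). Thus $\ecat{C}$ is a $\WW$-category with $\ecat{C}^\flat\cong A$.

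[(a), only if] Let $\ecat{C}$ have two objects, both of extent $x$, and terminal homs. If $x$ is not liftable then $\ecat{C}^\flat$ is empty, so $(-)^\flat$ identifies the two automorphisms of $\ecat{C}$. This proves (O). If $u,v\colon a\to d$ induce the same cocone, then the $\WW$-functors $[a]\to[d]$ which they define are identified by $(-)^\flat$. So $u=v$, which proves (E$_1$).

[(b), only if] We already have (O) and (E$_1$). A cocone on $a$ with vertex $d$ is a map between the presheaves on $\JJ(x_0,x_1)$ represented by $a$ and $d$. Together with identities on the other three homs, it defines a morphism $[a]^\flat\to[d]^\flat$: for when $n=1$, all the pairings in Lemma~\ref{lem:triangular} are given by restriction or by the elements $o(z)$, and any map of presheaves preserves these. This morphism comes from a $\WW$-functor, which proves (C$_1$).

For $u\colon a\otimes b\to d$, let $\ecat{T}_u$ be the triangular $\WW$-category with $t_{01}=a$, $t_{12}=b$, $t_{02}=d$ and composition $u$. If $u$ and $v$ induce the same cocone, then $\ecat{T}_u^\flat=\ecat{T}_v^\flat$. The identity of this partial category comes from a $\WW$-functor $\ecat{T}_u\to\ecat{T}_v$, which is the identity on objects, and on homs by (E$_1$). So $u=v$, which proves (E$_2$).

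[(c), only if] We already have (O), (C$_1$) and (E$_2$), and every partial category is isomorphic to some $\ecat{C}^\flat$. We apply Lemma~\ref{lem:triangular} three times.

With $n=1$, it shows that any locally representable presheaf on $\JJ(x_0,x_1)$ is a hom of a partial category. The presheaf is therefore represented by a 1-cell, which proves (D).

With $n=2$, it shows that any balanced cocone on $(a,b)$ with vertex $d$ is a pairing in a partial category $A\cong\ecat{C}^\flat$. By (C$_1$), this isomorphism identifies $\ecat{C}(0,1)$, $\ecat{C}(1,2)$ and $\ecat{C}(0,2)$ with $a$, $b$ and $d$. The composition of $\ecat{C}$ then induces the cocone, which proves (C$_2$).

Finally, suppose that $u,v\colon a\otimes b\otimes c\to d$ induce the same cocone. Take $n=3$, and let the $A_{kl}$ be represented by the homs of $[a,b,c]$, except that $A_{03}$ is represented by $d$. Let the pairings for $(0,1,2)$ and $(1,2,3)$ be induced by identities, that for $(0,1,3)$ by $u$, and that for $(0,2,3)$ by $v$. They satisfy (\ref{eqn:balanced}) since they are induced, and they are associative on liftable triples by the assumption on $u$ and $v$. We obtain a partial category $A\cong\ecat{C}^\flat$. By (C$_1$) we may identify the homs of $\ecat{C}$ with the given 1-cells, and then by (E$_2$) the compositions of $\ecat{C}$ are the given 2-cells. The associative law in $\ecat{C}$ says that $u=v$, which proves (E$_3$).
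\end{proof}

\begin{remark}\label{rmk:in-base}
If the hom-categories of $\BB$ also have binary products, then (E$_n$) and (C$_n$) may be tested with vertices $d$ in $\BB$ rather than in $\BB/\XX$. In one direction, replace $d$ by $d\times\XX(x_0,x_n)$. In the other, a 2-cell of $\BB$ inducing a cocone over $\XX(x_0,x_n)$ itself lies over $\XX(x_0,x_n)$, by uniqueness. We use this without comment below.
\end{remark}

\begin{proposition}\label{prop:balanced}
The word ``balanced'' may be omitted from \emph{(C$_2$)} if $\BB$ is locally ordered, or is a cartesian monoidal category with finite limits, or is a symmetric monoidal closed category with finite limits.
\end{proposition}
\begin{proof}
The first case is trivial. For the others, let $\gamma$ be a cocone and $(f,t,g)$ be as in Definition~\ref{def:cocone}. We show that $\gamma(f\otimes t,g)=\gamma(f,t\otimes g)$.

The chain $(a'\otimes e,e\otimes b')$ maps to both $(a'\otimes e,b')$ and $(a',e\otimes b')$, so
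\[
\gamma(f\otimes t,g)\circ(a'\otimes e\otimes t\otimes b')=\gamma(f\otimes t,t\otimes g)=\gamma(f,t\otimes g)\circ(a'\otimes t\otimes e\otimes b').
\]
In the cartesian case it suffices to compose this equation with the diagonal of $e$.

In the symmetric closed case we may assume (E$_2$), as it follows from either form of (C$_2$). Let $(\alpha,\beta)\colon(a'',b'')\to(a',b')$ range over the morphisms with liftable domain. The $\alpha\otimes\beta$ are jointly epimorphic, hence so are the $\alpha\otimes e\otimes\beta$. After composition with $\alpha\otimes e\otimes\beta$, both sides of the required equation become $\gamma(f\circ\alpha,g\circ\beta)\circ(a''\otimes t\otimes b'')$.
\end{proof}

\begin{example}
Let $\BB$ be a quantaloid, and let $\JJ$ be generated by $F\colon\YY\to\XX$. The conditions (E$_n$) are vacuous, and (C$_2$) says that
\[
a\otimes b=\bigvee\bigl(a\wedge\YY(y,y')\bigr)\otimes\bigl(b\wedge\YY(y',y'')\bigr)
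\]
for all $a\leq\XX(x,x')$ and $b\leq\XX(x',x'')$, the join being over all $y,y',y''$ above $x,x',x''$. Taking $b=1$ shows that $\XX(x,x')$ is the join of the $\YY(y,y')$. If the homs of $\BB$ are frames, this implies (D). So in that case $F$ is an effective descent morphism just when it is surjective on objects and satisfies the displayed equation; compare \cite{CH04,CH17}.
\end{example}

\begin{example}\label{ex:balanced}
The word ``balanced'' cannot be omitted in general. Let $Q$ be the ordered monoid $\{0<\varepsilon<1\}$ with $0$ absorbing and $\varepsilon^2=0$. Let $\WW$ have objects $p,q,r$, with
\[
\WW(p,q)=\WW(q,q)=\WW(q,r)=Q,\qquad\WW(p,p)=\WW(r,r)=\{0<1\},\qquad\WW(p,r)=\Set,
\]
and the other three hom-categories equal to $\{0\}$. The composite of $a\colon p\to q$ and $b\colon q\to r$ is a singleton if $ab\neq0$ in $Q$, and is empty otherwise. The remaining composites are given by multiplication in $Q$, or are determined by the identities and zeros. Let $\YY=[1,\varepsilon,1]$, with extents $p,q,q,r$, and let $\JJ$ be generated by the morphism from $\YY$ to the terminal $\WW$-category.

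A chain is liftable unless its sequence of objects contains a segment $p,q,\dots,q,r$. So (O) and (D) hold. The only non-liftable chain of length $2$ is $(1,1)\colon p\to q\to r$. A cocone on it with vertex $d$ is a pair of elements of $d$, given by its values at $(1,\varepsilon)$ and $(\varepsilon,1)$. It is balanced just when these elements are equal, since $(1,\varepsilon,1)$ is liftable. Thus (C$_2$) holds, although not every cocone is induced. Condition (E$_3$) has content only for non-liftable chains from $p$ to $r$ with non-empty composite. These have the form $(1,1,1)$, and replacing one suitable entry by $\varepsilon$ gives a liftable chain with the same composite. So $\JJ$ is an effective descent sieve.
\end{example}

\section{Cartesian bases and $n$-categories}\label{sec:ncat}
Let $\VV$ be a cartesian monoidal category with finite limits, and let $\JJ$ be generated by a $\VV$-functor $F\colon\YY\to\XX$. For objects $x_0,\dots,x_m$ of $\XX$, let $\cat{S}$ be the sieve generated by the maps
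\begin{equation}\label{eqn:products}
\prod_{k=1}^m\YY(y_{k-1},y_k)\to\prod_{k=1}^m\XX(x_{k-1},x_k)\qquad(Fy_k=x_k).
\end{equation}
A map out of $c$ lies in $\cat{S}$ just when the corresponding chain $(c,\dots,c)$ is liftable. For a chain $\mathbf{a}$, taking products gives a functor from the liftable chains over $\mathbf{a}$ to the members of $\cat{S}$ over $\prod a_k$. It has the left adjoint $c\mapsto(c,\dots,c)$, and so is final. Hence (E$_3$) says, for $m=3$, that the pullback of $\cat{S}$ to each $a_1\times a_2\times a_3$ is jointly epimorphic. Likewise (C$_2$) says, for $m=2$, that its pullback to each $a_1\times a_2$ is a colimit cocone.

The conditions of \cite{LN,Prezado} require these properties after pullback along \emph{arbitrary} maps, and so their sufficiency follows from Theorem~\ref{thm:main}. For some bases there is no difference. In a Grothendieck topos every jointly epimorphic family is an effective descent family. Moreover, if the families (\ref{eqn:products}) are jointly epimorphic for $m=3$, then pulling back along identities shows that they are so for $m=1,2$. Thus for such a base, $F$ is an effective descent morphism just when it is surjective on objects and the families (\ref{eqn:products}) with $m=3$ are jointly epimorphic.

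For higher categories the difference is substantial. Put $\enCat{0}=\Set$ and $\enCat{(n+1)}=\enCat{(\enCat{n})}$, using the cartesian product. The category $\enCat{\omega}$ of strict $\omega$-categories satisfies the same equation, with $\omega+1$ read as $\omega$. All these categories are complete and cartesian closed, and we regard them as full subcategories of $\enCat{\omega}$. Let $D_0$ be the terminal object and $D_{j+1}=[D_j]$, so that the \emph{globe} $D_j$ is free on one $j$-cell. Removing that cell leaves its boundary $\partial D_j$.

Let $\cat{E}$ be the set of globes, and let $\cat{C}$ and $\cat{D}$ be the smallest sets of $\omega$-categories which contain $D_0$, are closed under $\theta\mapsto[\theta]$, and are such that
\begin{itemize}
    \item $\cat{C}$ contains $[D_j,D_0]$ and $[D_0,D_j]$ for all $j$;
    \item $\cat{D}$ contains $[D_j,D_0,D_0]$, $[D_0,D_j,D_0]$ and $[D_0,D_0,D_j]$ for all $j$;
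    \item $\cat{D}$ contains $[\theta,D_0]$ and $[D_0,\theta]$ for all $\theta\in\cat{C}$; and
    \item $\cat{D}$ contains $[D_j,D_1]$ and $[D_1,D_j]$ for all $j$.
\end{itemize}
Apart from the globes, the members of $\cat{C}$ are the shapes of \emph{whiskerings}: pairs of cells, composable along a $k$-cell, one of which has dimension $k+1$. The three clauses for $\cat{D}$ give the shapes of the associative laws for whiskering, of the distributive laws of one whiskering over another, and of the interchange laws in which one of two cells composable along a $k$-cell has dimension $k+2$. For the description of strict higher categories in terms of whiskering, see \cite{FM}.

Say that a sieve on $\XX$ \emph{lifts} $\theta$ if it contains every map $\theta\to\XX$. For the sieve generated by $F\colon\YY\to\XX$, this means that $F$ is surjective on diagrams of shape $\theta$.

\begin{theorem}\label{thm:ncat}
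Let $n\leq\omega$. A sieve on an object of $\enCat{n}$ is an almost descent, descent, or effective descent sieve if and only if it lifts every $n$-category belonging to $\cat{E}$, $\cat{C}$, or $\cat{D}$ respectively.
\end{theorem}
\begin{proof}
For $n=0$, all the conditions say that the sieve is jointly surjective. Let $n>0$, put $p=n-1$ (so $p=\omega$ if $n=\omega$), and apply Theorem~\ref{thm:main} and Proposition~\ref{prop:balanced} to the base $\enCat{p}$. Below, all shapes occurring in chains are understood to be $p$-categories. The sieve $\JJ$ lifts $[\theta_1,\dots,\theta_m]$ just when every chain $(\theta_k\to\XX(x_{k-1},x_k))_k$ is liftable, and (O) says that $\JJ$ lifts $D_0$.

\emph{Step 1: condition \emph{(E$_m$)} holds if and only if every chain of length $m$ with one entry a globe and the others $D_0$ is liftable.} In a product $a_1\times\dots\times a_m$, every cell is a composite, along objects, of cells all but one of whose coordinates are identities on objects. This gives sufficiency. Conversely, suppose that a chain $\mathbf{a}=(D_0,\dots,D_j,\dots,D_0)$ is not liftable. If $\mathbf{a}'\to\mathbf{a}$ is a morphism such that $\prod a'_k\to D_j$ hits the top cell, then it has a section, so $\mathbf{a}'$ is not liftable. Hence the products of all the liftable chains over $\mathbf{a}$ map into $\partial D_j$. Since $\partial D_j\to D_j$ is not an epimorphism, (E$_m$) fails.

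This proves the statement about almost descent. It also accounts for the first clause in the definitions of $\cat{C}$ and of $\cat{D}$.

\emph{Step 2: necessity.} Conditions (C$_1$) and (D) say that the sieves $\JJ(x,x')$ on the $p$-categories $\XX(x,x')$ are descent and effective descent sieves. So the shapes $[\theta]$ are dealt with by induction on dimension, for all $n$ at once. This completes the proof of necessity for $\cat{C}$. For $\cat{D}$, we must derive the last two clauses from (C$_2$).

Fix an object $v$ of $\XX(x',x'')$, and let $\cat{S}_v$ be the sieve of those $a\to\XX(x,x')$ for which the chain $(a,D_0)$ determined by $v$ is liftable. Consider a liftable chain $(a',b')$ over any chain $(a,D_0)$ of this form. Either $b'$ is empty, and then so is $a'\times b'$, or else $a'\in\cat{S}_v$. It follows that a cocone on the members of $\cat{S}_v$ over $a$ extends, by composing with the projections $a'\times b'\to a'$, to a cocone on $(a,D_0)$, and that a map out of $a$ induces the one just when it induces the other. So (C$_2$) makes $\cat{S}_v$ a descent sieve, which therefore lifts every $\theta\in\cat{C}$. Thus $\JJ$ lifts $[\theta,D_0]$, and dually $[D_0,\theta]$.

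Now suppose that some chain $(D_j,D_1)$ is not liftable; by what we have just seen, $j\geq1$. In any liftable chain $(a',b')$ over it, either $a'$ maps into $\partial D_j$ or $b'$ maps into $\partial D_1=\{0,1\}$. Let $d$ be the $j$-category with a single cell in each dimension below $j$, and with the natural numbers as $j$-cells, all compositions of these being addition. Let $\delta\colon D_j\times\partial D_1\to d$ send $(\alpha,0)$ to $1$ and $(\alpha,1)$ to $0$, where $\alpha$ is the top cell. Define $\gamma$ on $a'\times b'$ by means of $\delta$ if $b'$ maps into $\partial D_1$, and to be constant otherwise. This is a cocone, because $\delta$ is constant on $\partial D_j\times\partial D_1$. By (C$_2$) it is induced by some $G\colon D_j\times D_1\to d$. Let $u,u'$ be the source and target objects of $\alpha$, and let $\beta$ be the generator of $D_1$. The chains of shapes $(D_j,D_0)$ and $(D_0,D_1)$ are liftable, so
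\[
G(\alpha,0)=1,\qquad G(\alpha,1)=G(u,\beta)=G(u',\beta)=0.
\]
But $G(\alpha,0)+G(u',\beta)=G(\alpha,\beta)=G(u,\beta)+G(\alpha,1)$, a contradiction. So $\JJ$ lifts $[D_j,D_1]$, and dually $[D_1,D_j]$.

\emph{Step 3: sufficiency for finite $n$.} We use induction on $n$. The shapes $[\theta]$ give (C$_1$) or (D) by the inductive hypothesis, and Step 1 gives (E$_2$) or (E$_3$). It remains to prove (C$_2$) when $\JJ$ lifts the $n$-categories in $\cat{D}$.

Let $\gamma$ be a cocone on $(a,b)$ with vertex $d$. For an object $v$ of $b$, the maps $a'\to a$ for which $(a',v)$ is liftable form a sieve. It lifts the $p$-categories in $\cat{C}$, so it is a descent sieve by the inductive hypothesis. Hence $\gamma(-,v)$ is induced by a unique $G_v\colon a\to d$. Similarly we obtain $H_u\colon b\to d$ for each object $u$ of $a$, and $G_v(u)=\gamma(u,v)=H_u(v)$. If $p=0$, these define a map $a\times b\to d$. If $p>0$, then by \cite[Section~1.4]{Kelly} they are the partial functors of a unique $p$-functor $a\times b\to d$ provided that
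\[
G_v(\alpha)*_0H_{u'}(\beta)=H_u(\beta)*_0G_{v'}(\alpha)
\]
for all cells $(\alpha,\beta)$ of $a(u,u')\times b(v,v')$, where $*_0$ denotes composition along objects. Both sides are $(p-1)$-functors of $(\alpha,\beta)$. As in Step 1, it therefore suffices to treat the case where $\alpha$ or $\beta$ is an object of its hom, that is, a 1-cell of $a$ or $b$. Then $(\alpha,\beta)$ defines a chain of shape $(D_j,D_1)$ or $(D_1,D_j)$. This is liftable, and both sides are the value at $(\alpha,\beta)$ of the corresponding component of $\gamma$.

Finally, a map out of a product is determined by its partial functors. So the resulting map $a\times b\to d$ induces $\gamma$, and is the only map to do so.

\emph{Step 4: sufficiency for $n=\omega$.} Let $\tau_m\colon\enCat{\omega}\to\enCat{m}$ be the right adjoint of the inclusion, which discards the cells above dimension $m$. These functors preserve pullbacks and exhibit $\enCat{\omega}$ as the pseudolimit of the tower of the $\enCat{m}$. Let $(\YY_i\to\XX)$ be a family generating $\JJ$. Describing descent data by cocycles, we see that its comparison functor is the pseudolimit of those of the families $(\tau_m\YY_i\to\tau_m\XX)$. By adjointness, each of these families lifts every $m$-category which $\JJ$ lifts. Since pseudolimits preserve faithful functors, fully faithful functors and equivalences, the result follows from Step 3.
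\end{proof}

For $n=1$ the shapes in $\cat{D}$ are the strings of at most three arrows, and we recover the theorem for $\Cat$. For $n=2$, every shape in $\cat{D}$ is a retract of one of those listed in the introduction.

\begin{example}\label{ex:interchange}
Let $\mathbf{3}=[D_0,D_0]$ be the free category on a composable pair, and let $\XX=[\mathbf{3},\mathbf{3}]$ be the free 2-category on the four 2-cells of the middle four interchange law. Let $\YY$ be the coproduct of the domains of all the maps $\theta\to\XX$ with $\theta$ a 2-category in $\cat{D}$. By Theorem~\ref{thm:ncat}, the induced 2-functor $\YY\to\XX$ is an effective descent morphism. However, $\XX$ is not a retract of any such $\theta$. So the diagonal composable pair in $\XX(0,1)\times\XX(1,2)=\mathbf{3}\times\mathbf{3}$ does not lift along any of the maps (\ref{eqn:products}), and these maps do not form a descent family in $\Cat$. The conditions of \cite{LN,Prezado} are therefore not necessary.
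\end{example}

\section{Linear and differential graded categories}\label{sec:linear}
Let $R$ be a non-zero commutative ring, and let $\VV$ be the symmetric monoidal closed category either of $R$-modules or of chain complexes of $R$-modules. We treat the two cases together. Elements of complexes are always homogeneous, and in the case of modules all mention of degrees and differentials is to be ignored. We write $P$ for the free object on one element, of whatever degree is appropriate. It is $R$ in the first case and a shift of the complex $1\colon R\to R$ in the second, and it is projective in both.

Let $\JJ$ be a sieve on a $\VV$-category $\XX$. A \emph{configuration of type $(r_1,\dots,r_m)$} consists of objects $x_0,\dots,x_m$ of $\XX$ and, for each $k$, a list of $r_k$ elements of $\XX(x_{k-1},x_k)$ of a common degree. Equivalently, it is a chain $(P^{r_1},\dots,P^{r_m})$. If $\JJ$ is generated by $F\colon\YY\to\XX$, then a configuration is liftable just when it is the image of a configuration in $\YY$.

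For a configuration $v$ and $t\in R$, let $tv$ be the result of multiplying every entry by $t$, and put
\[
T(v)=\{t\in R\mid tv\text{ is liftable}\}.
\]
This set is closed under multiplication by elements of $R$. Call a subset of $R$ with this closure property a \emph{cover} if it generates the unit ideal. Finite intersections of covers are covers. We say that $v$ \emph{lifts locally} if $T(v)$ is a cover, that is, if for every prime ideal there is a $t$ outside it with $tv$ liftable. Over a field, or any local ring, this just means that $v$ is liftable.

\begin{theorem}\label{thm:linear}
Let $\JJ$ be a sieve on an $R$-linear category, or on a dg category over $R$. Then $\JJ$ is an almost descent, descent, or effective descent sieve if and only if every object is liftable and every configuration of the following types lifts locally:
\begin{enumerate}[label=\emph{(\alph*)}]
    \item for almost descent, type $(1)$;
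    \item for descent, types $(2)$ and $(1,1)$;
    \item for effective descent, types $(3)$, $(2,1)$, $(1,2)$ and $(1,1,1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:balanced}, it suffices to show the following.
\begin{itemize}
    \item[(i)] (E$_m$) holds just when the configurations of type $(1,\dots,1)$, of length $m$, lift locally.
    \item[(ii)] (C$_1$) holds just when those of type $(2)$ lift locally, and (C$_2$) holds just when those of types $(2,1)$ and $(1,2)$ do.
    \item[(iii)] (D) holds just when those of type $(3)$ lift locally.
\end{itemize}
Note that if all configurations of some type lift locally, then so do all those obtained by shortening the lists. We make two preliminary observations.

First, let $T$ be a cover, let $q\geq1$, and let $(z_t)_{t\in T}$ be elements of an $R$-module with $z_{rt}=r^qz_t$ for all $r\in R$. Then
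\begin{equation}\label{eqn:glue}
\text{there is a unique $z$ such that $t^qz=z_t$ for all $t\in T$.}
\end{equation}
Indeed, choose $t_i\in T$ and $r_i\in R$ with $\sum r_it_i^q=1$; then $z=\sum r_iz_{t_i}$ is the only candidate, and it works.

Second, suppose that a configuration $v$ of type $(r_1,\dots,r_m)$ does not lift locally. Choose a maximal ideal $\mm\supseteq T(v)$ and put $K=R/\mm$. Let $\pi\colon P^{r_k}\to K^{r_k}$ be reduction modulo $\mm$ in the degree of the generators, with $K^{r_k}$ concentrated in that degree. Then
\begin{equation}\label{eqn:proper}
\text{for each liftable chain $\mathbf{a}'$ over $v$, some composite $a'_k\to K^{r_k}$ is not surjective.}
\end{equation}
For otherwise, by Nakayama's lemma, there is a $t\notin\mm$ such that $t$ times each generator of each $P^{r_k}$ lies in the image of $a'_k$, and then $t\in T(v)$. In this situation we shall use the function $h\colon K^2\to K$ given by $h(\xi,0)=\xi$, and $h(\xi,\eta)=0$ for $\eta\neq0$. It is linear on each line through the origin, but $h(1,1)-h(1,0)-h(0,1)=-1$.

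[(i)] Suppose that the configurations of type $(1,\dots,1)$ lift locally. Let $\mathbf{a}$ be a chain and $u_k\in a_k$. For all $t$ in some cover, $t^m(u_1\otimes\dots\otimes u_m)$ lies in the image of $\bigotimes\mathbf{a}'$ for a liftable $\mathbf{a}'$. So these images generate $\bigotimes\mathbf{a}$, which gives (E$_m$). Conversely, if some such configuration does not lift locally, then the non-zero map $\pi\otimes\dots\otimes\pi\colon P\otimes\dots\otimes P\to K$ induces the zero cocone by (\ref{eqn:proper}).

[(ii)] We treat (C$_2$); for (C$_1$), omit the second variable. Suppose that types $(2,1)$ and $(1,2)$ lift locally, and let $\gamma$ be a cocone on $(a,b)$ with vertex $d$. Elements $u\in a$ and $w\in b$ determine a chain $(P,P)$ over $(a,b)$. When it is liftable, write $\gamma(u,w)\in d$ for the value of the corresponding component on the tensor product of the generators. These values determine $\gamma$, and they satisfy $\gamma(ru,rw)=r^2\gamma(u,w)$. By (\ref{eqn:glue}), for arbitrary $u$ and $w$ there is a unique $\beta(u,w)\in d$ such that
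\[
t^2\beta(u,w)=\gamma(tu,tw)\qquad\text{whenever $(tu,tw)$ is liftable.}
\]
For $\beta$ to define a morphism $a\otimes b\to d$, it must be homogeneous and additive in each variable and satisfy the Leibniz rule. Each instance of these identities concerns one configuration $v$ of type $(1,1)$, $(2,1)$ or $(1,2)$. After multiplication by $t^2$, for $t\in T(v)$, it holds because the component of $\gamma$ at $tv$ is a morphism. As $T(v)$ is a cover, the identity itself holds. The resulting morphism induces $\gamma$, and it is unique by (i).

Conversely, assume (C$_2$), so that type $(1,1)$ lifts locally by (i). Suppose that a configuration $(P^2,P)$ does not lift locally; type $(1,2)$ is dual. For a liftable chain $(a',b')$ over it, define $a'\otimes b'\to K$ by $u\otimes w\mapsto h(\pi u)\,\pi w$ for $u,w$ in the degrees of the generators, and by zero in other degrees. By (\ref{eqn:proper}), either the image of $a'$ in $K^2$ lies in a line, or the image of $b'$ in $K$ is zero. So these maps are morphisms of $\VV$, and they form a cocone. Let $\beta\colon P^2\otimes P\to K$ induce it, and let $w$ be the generator of $P$. For each $u\in P^2$ in the degree of the generators, there is a $t\notin\mm$ with $(tu,tw)$ liftable. Dividing by $t^2$ in $K$ gives $\beta(u\otimes w)=h(\pi u)$. This makes $h$ additive, a contradiction.

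[(iii), if] Suppose that type $(3)$ lifts locally. Then (C$_1$) holds by (ii). Put $L=\XX(x,x')$, and let $A$ be a locally representable presheaf on $\JJ(x,x')$, with descent datum $(Z_a\to a)$. We shall construct an object $N\to L$ representing $A$.

For a liftable element $v\in L$, let $A(v)$ be the value of $A$ at the corresponding map $P\to L$. If $a$ is liftable and $u\in a$ lies over $v$, then the fibre of $Z_a$ over $u$ is canonically $A(v)$. If $(v_1,\dots,v_r)$ is a liftable list and $e_i\in A(v_i)$, we may regard the $e_i$ as elements of $Z_{P^r}$ over the generators. There we can form their linear combinations and differentials, obtaining elements of the appropriate sets $A(v)$. By naturality, these partial operations agree with the operations of every $Z_a$.

For an arbitrary $v\in L$, consider families $(e_t)_{t\in T}$, where $T\subseteq T(v)$ is a cover, $e_t\in A(tv)$, and $e_{rt}=re_t$. Identify two families if they agree on a smaller cover, and let $N(v)$ be the set of classes. If $v$ is liftable, then (\ref{eqn:glue}), applied in $Z_P$ and in $P$, shows that $e\mapsto(te)_t$ is a bijection $A(v)\to N(v)$.

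Let $N$ be the disjoint union of the $N(v)$. Define scalar multiples and differentials termwise. Define the sum of elements over $v$ and $v'$ termwise too, after passing to a cover contained in $T(v,v')$, and let the zero elements be those given by the empty list. Each axiom for an object of $\VV$ involves at most three elements, of the same degree. After passing to a cover on which their images in $L$ form a liftable list, it becomes termwise an identity in some $Z_{P^3}$. Thus $N\to L$ is a morphism of $\VV$. For liftable $a$, the bijections $A(v)\to N(v)$ give a bijection $Z_a\to a\times_LN$, which preserves the operations and is natural in $a$. So $N$ represents $A$.

[(iii), only if] Assume (D), so that type $(2)$ lifts locally by (ii). Suppose that a configuration $P^3\to L$ does not lift locally. By Lemma~\ref{lem:stable}, the liftable objects over $P^3$ form an effective descent sieve $\cat{S}$ on $P^3$. For $a\in\cat{S}$, the image $\bar a$ of $a$ in $K^3$ has dimension at most $2$, by (\ref{eqn:proper}). Regard $h$ as a function on the plane $H=K^2\times0$. On the elements of $a$ in the degree of the generators, define a function $h_a$ to be $h\circ\pi$ if $\bar a\subseteq H$, and to be zero otherwise. Let $A(a)$ be the set of $K$-valued functions $\varphi$ on these elements for which $\varphi-h_a$ defines a morphism $a\to K$ of $\VV$.

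For a morphism $a'\to a$ of $\cat{S}$, the restriction of $h_a$ can differ from $h_{a'}$ only if $\bar a'\subseteq H$ and $\bar a\not\subseteq H$. Then $\bar a'\subseteq\bar a\cap H$ lies in a line, so the difference is a morphism of $\VV$. Hence $A$ is a presheaf on $\cat{S}$, and over $a$ it is represented by the projection $a\oplus K\to a$. It must therefore be represented by some $N\to P^3$. Each $A(a)$ is non-empty and the members of $\cat{S}$ are jointly epimorphic, so $N\to P^3$ is an epimorphism. It has a section, since $P^3$ is projective.

Such a section gives a compatible family of elements of the $A(a)$. This is a function $\varphi$ on the liftable elements of $P^3$ in the degree of the generators such that, for each liftable list $(u,w)$,
\[
\varphi(u+w)-\varphi(u)-\varphi(w)=
\begin{cases}
h(\pi u+\pi w)-h(\pi u)-h(\pi w)&\text{if $\pi u,\pi w\in H$,}\\
0&\text{otherwise.}
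\end{cases}
\]
Since type $(2)$ lifts locally, we can multiply the three generators of $P^3$ by a single $t\notin\mm$ to obtain elements $u_1,u_2,u_3$ for which the lists $(u_1,u_2)$, $(u_1+u_2,u_3)$, $(u_2,u_3)$ and $(u_1,u_2+u_3)$ are all liftable. The first two give
\[
\varphi(u_1+u_2+u_3)=\varphi(u_1)+\varphi(u_2)+\varphi(u_3)-t,
\]
and the last two give the same equation without the term $-t$. As $t\neq0$ in $K$, this is a contradiction.
\end{proof}

\begin{example}
Effective descent for a linear functor neither implies nor follows from effective descent for its underlying ordinary functor.

Take $R=\mathbb{Z}$ and $\XX=[\mathbb{Z}]$, the free $\Ab$-category on one arrow. Let $\YY$ be the coproduct of the subcategories $[2\mathbb{Z}]$ and $[3\mathbb{Z}]$. For the induced functor $\YY\to\XX$, every $T(v)$ contains $2$ and $3$. So this is an effective descent morphism in $\enCat{\Ab}$, although the generating arrow is not in its image.

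Now take $R$ to be a field and $\XX=[R^3]$, and let $\YY$ be the coproduct of the subcategories $[H]$ for all planes $H\subseteq R^3$. A composable triple in $\XX$ involves at most two elements of $R^3$, so the underlying functor of $\YY\to\XX$ is an effective descent morphism in $\Cat$. The linear functor is a descent morphism, but it is not an effective one, because a basis of $R^3$ does not lift.
\end{example}

\end{document}
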